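\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\NAND}{NAND}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{Short Proofs of the Shutty--Wootters--Hayden Limits on\\
Noisy Computation and Nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circuits of perfect XOR gates and noisy AND gates compute reliably when the
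noise is below $1/6$. This fact is behind the collapse of communication
complexity at CHSH winning probabilities above roughly $0.908$. Shutty, Wootters
and Hayden showed that $1/6$ is the exact threshold, provided that their bound
for noisy formulas extends to circuits. Their argument passes through a general
theory of amplifiers. We prove the same theorem, under the same hypothesis, in
half a page: we perturb a single circuit and take a union bound. We also give
short proofs of their formula bound and of their theorem on nonlocal games.
Finally, we extend the impossibility of reliable computation by formulas,
unconditionally, to perfect XOR gates and AND noise exactly $1/6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Entanglement lets distant parties coordinate better than shared coins do, but
only up to a point, and one would like to know what fixes that point. The
standard test case is the CHSH game~\cite{CHSH}, in which two separated players
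must answer uniform bits $x,y$ with bits $a,b$ satisfying
$a\oplus b=x\land y$. They can succeed with probability $3/4$ classically, and
about $0.854$ quantumly~\cite{Tsi}. Van Dam~\cite{vD} noticed that players who
always succeed can evaluate any Boolean function of their joint input with one
bit of communication. Brassard, Buhrman, Linden, M\'ethot, Tapp and
Unger~\cite{BBLMTU} obtained a bounded-error version of this collapse from any
success probability above $\frac12+\frac1{\sqrt6}\approx0.908$.

In effect, the protocol of~\cite{BBLMTU} runs a circuit with perfect XOR gates
and noisy AND gates, and $0.908$ corresponds to AND noise $1/6$. Shutty,
Wootters and Hayden~\cite{SWH} asked whether a cleverer circuit could tolerate
more. They proved that \emph{formulas} fail when the AND noise lies in
$(1/6,5/6)$ and the XOR gates are even slightly noisy, and they conjectured the
same for circuits. Their main theorem says that, under this conjecture, circuits
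fail even with perfect XOR gates and AND noise exactly $1/6$.

In this paper we show that the machinery developed for that theorem can be
dispensed with.

\subsection{Contributions}

\begin{itemize}
\item[(1)] We give a half-page proof of the main theorem of~\cite{SWH}. It uses
Chebyshev's inequality, the continuity of polynomials, and a union bound. The
circuit conjecture is a hypothesis in the original statement and remains one
here. We do not settle it.

\item[(2)] We reprove the formula bound that motivates the conjecture. A
computation at the corners of a rhombus replaces a check of $72$ cases, and a
one-line induction replaces a lemma on depth in mixtures of formulas.

\item[(3)] The same computation shows that, for formulas, the conclusion of the
main theorem holds with no conjecture at all. The method of~\cite{SWH} does not
reach this case.

\item[(4)] We reprove the remaining headline result of~\cite{SWH}, on games for
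which any superquantum advantage collapses communication complexity, again
without the general theory of amplifiers.
\end{itemize}

No result of~\cite{SWH} is used in any of these proofs.

\subsection{Organization}

Section~\ref{sec:overview} gives the statements and compares the old arguments
with the new ones. Section~\ref{sec:related} covers earlier work, and
Section~\ref{sec:defs} fixes the models. The whole proof of the main theorem is
in Section~\ref{sec:main}. Formulas are treated in Section~\ref{sec:formulas}
and games in Section~\ref{sec:game}; these three sections are independent of one
another. Section~\ref{sec:conclusion} lists open problems.

\section{Results and Technical Overview}\label{sec:overview}

Write $\land_\eps$ and $\oplus_\tau$ for two-input AND and XOR gates whose
outputs are flipped with probability $\eps$ and $\tau$. Let $\cC_{\eps,\tau}$
and $\cF_{\eps,\tau}$ be the circuits and the formulas on these gates. The
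prefix $\conv$ allows probabilistic mixtures.

\begin{define}
A randomized circuit $c$ computes a Boolean function $f$ with {\bf margin}
$\Delta$ if $\mathbb{P}[c(x)=f(x)]\ge\frac12+\Delta$ for every input $x$. A class
{\bf supports reliable computation} if there is one $\Delta>0$ such that every
Boolean function, of any number of variables, is computed with margin $\Delta$
by a member of the class.
\end{define}

\subsection{The sharp threshold for circuits}

\begin{conj}[{\cite[Conjecture 5.4]{SWH}}]\label{conj}
For $\eps\in(1/6,5/6)$, $\tau\in(0,1)$ and $\Delta>0$, the functions computed
with margin $\Delta$ in $\conv\cC_{\eps,\tau}$ depend on a bounded number of
variables. The bound may depend on $\eps$, $\tau$ and $\Delta$.
\end{conj}

\begin{thm}[Main theorem]\label{thm:main}
If Conjecture~\ref{conj} holds, then there is no
$(\eps,\tau)\in[1/6,5/6]\times[0,1]$ for which $\conv\cC_{\eps,\tau}$ supports
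reliable computation.
\end{thm}

The case $\tau=0$ is \cite[Theorem 2.4]{SWH}. It is sharp because
$\eps<1/6$, $\tau=0$ does permit reliable computation~\cite{BBLMTU}.

As in~\cite{SWH}, the plan is to show that reliable computation survives a small
change in the noise rates. The obstacle is that reliable computation involves
infinitely many circuits, and larger circuits may tolerate smaller changes. One
therefore needs a finite certificate.

The certificate in~\cite{SWH} is a noisy NOT gate together with an
\emph{amplifier}, a circuit whose response to i.i.d.\ biased bits has a repelling
fixed point. To use it, one extracts an amplifier from reliable computation and
follows its fixed point through the perturbation. One then moves the fixed point
to $1/2$, makes the amplifier self-dual, and tunes five parameters to obtain a
NAND gate acting on two intervals of biases. This occupies Sections 6 and 7 and
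Appendix B of~\cite{SWH}.

Our certificate is any circuit that computes the one function
\[
\NAND\bigl(\Maj(u_1,\dots,u_m),\ \Maj(v_1,\dots,v_m)\bigr)
\]
with a good enough margin. We never have to build it. Reliable computation
supplies such a circuit, with a margin that does not shrink as $m$ grows, and
this circuit both corrects errors and performs a universal gate.

\subsection{Unconditional bounds for formulas}

The next result is \cite[Lemma 2.6]{SWH}, with an explicit constant.

\begin{thm}\label{thm:formula}
Let $\eps\in(1/6,5/6)$ and $\tau\in(0,1)$. Put
$\theta=\max\{\frac32|1-2\eps|,\,|1-2\tau|\}<1$, and take $p\ge1$ with
$2\theta^p\le1$. A function computed with margin $\Delta>0$ in
$\conv\cF_{\eps,\tau}$ depends on at most $(2\Delta)^{-p}$ variables.
\end{thm}

We measure the signal on a wire by the same weight as~\cite{SWH}. The saving
comes from seeing that the wires of weight at most $t$ form a rhombus. A gate
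acts affinely on each of its two independent inputs, so only the corners matter.

At $\tau=0$ the number of variables cannot be bounded, since every parity is
computed exactly. Counting parities in place of variables gives the following.

\begin{thm}\label{thm:boundary}
There is no $(\eps,\tau)\in[1/6,5/6]\times[0,1]$ for which
$\conv\cF_{\eps,\tau}$ supports reliable computation.
\end{thm}

\subsection{Games whose quantum value marks the collapse}

Let $C$ and $Q$ be the classical and the quantum correlations, and let
$\omega_S(G)$ be the value of a game $G$ for players with correlations from $S$.

\begin{thm}[{\cite[Theorem 2.3]{SWH}}]\label{thm:game}
There are two-player games $G_1,G_2,\dots$ with
$\omega_C(G_k)<\omega_Q(G_k)<1$ and the following property. A set $S\supseteq Q$
of nonsignalling correlations that is closed under wirings has trivial
probabilistic communication complexity if and only if
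$\omega_S(G_k)>\omega_Q(G_k)$ for some $k$.
\end{thm}

We keep the two ingredients of~\cite{SWH}, their amplification game and the
magic square game. We combine them by a fair coin toss instead of a tuned
conjunction, and we derive the collapse by iterating one polynomial.

\section{Related Work}\label{sec:related}

The closest work is~\cite{SWH}, which contains the only earlier proofs of
Theorems~\ref{thm:main}, \ref{thm:formula} and~\ref{thm:game} that we know of.
Our numbered references are to the corrected arXiv version, in which the main
theorem is conditional.

\subsection{Nonlocality and Communication Complexity}

Mori~\cite{Mori} showed that three-input majority is the best function for the
method of~\cite{BBLMTU}, within a natural family of protocols. Botteron,
Broadbent and Proulx~\cite{BBP} enlarged the set of boxes known to cause a
collapse. A recent review~\cite{Review} still lists the range between $0.854$ and
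$0.908$ as open.

Section~\ref{sec:game} borrows two ideas from this area. Obtaining a tiny bias by
guessing an input, and then amplifying it repeatedly, is the method
of~\cite{BBLMTU}. The quantum upper bound is a special case of a theorem of
Linden, Popescu, Short and Winter~\cite{LPSW}; we include a direct proof.

\subsection{Computation with Noisy Gates}

Restoring a signal by a majority vote over independent copies, as we do in
Section~\ref{sec:main}, is von Neumann's idea~\cite{vN}. Impossibility proofs for
formulas descend from Pippenger~\cite{Pip}, who combined the decay of signal at
each gate with the existence of a deep variable. Our $\ell_p$ induction is a
convex form of that argument. Exact thresholds for formulas with equally noisy
gates are known for odd fan-in~\cite{HW,ES} and for fan-in two~\cite{EP,Ung}.
Unger's proof~\cite{Ung} weights the bias of a wire by a potential function, and
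also handles noise exactly at the threshold.

Up to a change of coordinates, the rhombus of Section~\ref{sec:formulas} is the
privacy region of pure differential privacy. Reducing to its corners parallels
the reduction to randomized response by Kairouz, Oh and Viswanath~\cite{KOV}.

\section{Formal Definitions}\label{sec:defs}

The models are those of~\cite{SWH}.

\subsection{Noisy Circuits and Formulas}

A {\bf circuit} is a finite acyclic network of gates with noiseless variables and
constants as sources, and with one designated output wire. Gates fail
independently, and fan-out is unrestricted. In a {\bf formula} the network is a
tree, though a variable may label many leaves. A {\bf mixture} draws one of
finitely many circuits at random, independently of the input, and runs it.
Composing mixtures of circuits, with an independent draw for each copy, gives
another mixture of circuits.

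\subsection{Correlations and Games}\label{sec:defsgames}

This subsection is needed only for Section~\ref{sec:game}. A {\bf correlation},
or box, is a conditional distribution $\mathbb{P}[a,b\mid x,y]$ on finite
alphabets. It is {\bf nonsignalling} if neither player's marginal depends on the
other's input. Boxes in $C$ use shared randomness, and boxes in $Q$ use local
measurements of a shared state. A set $S\supseteq C$ is
{\bf closed under wirings} if it contains every box that the players can
implement from its members by local operations and shared randomness. A
{\bf game} is a distribution on questions $(x,y)$ together with a winning
condition. Its value $\omega_S$ is the supremum of the winning probability over
boxes in $S$.

Here we write bits as signs and multiply strings coordinatewise. A box $c$ on
sign strings defines a gate $\cT(c)$: given $z$, draw $x$ uniformly, run $c$ on
$(x,xz)$, and output $ab$. By definition, $S$ has
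{\bf trivial probabilistic communication complexity} if mixtures of circuits of
the gates $\cT(c)$, $c\in S$, support reliable computation.

When $S$ is closed under wirings, each such mixture is itself $\cT(c)$ for some
$c\in S$. Indeed, the players can hold each wire as a product of two shares, and
multiply both shares by a fresh common random sign before each use. For a box
with single-sign outputs, let $h_c(z)$ be the expected output of $\cT(c)$ on $z$.
Triviality then means that there is $\delta>0$ such that
\begin{equation}\label{eq:trivial}
\text{for every $N$ and every $f:\{\pm1\}^N\to\{\pm1\}$, some $c\in S$ has
$f h_c\ge\delta$ everywhere.}
\end{equation}

\section{Proof of Theorem~\ref{thm:main}: The sharp threshold for circuits}
\label{sec:main}

\begin{thm*}[Theorem~\ref{thm:main}, restated]
If Conjecture~\ref{conj} holds, then there is no
$(\eps,\tau)\in[1/6,5/6]\times[0,1]$ for which $\conv\cC_{\eps,\tau}$ supports
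reliable computation.
\end{thm*}

\begin{proof}
Suppose that at some point $(\eps,\tau)$ of this rectangle every function is
computed with margin $4\Delta>0$. Fix an odd $m\ge1/(4\Delta^3)$. If $m$
independent bits are each correct with probability at least $\frac12+\Delta$,
then by Chebyshev's inequality their majority is wrong with probability at most
$1/(4m\Delta^2)\le\Delta$.

Choose $K\in\conv\cC_{\eps,\tau}$ that computes
\[
g(u,v)=\NAND\bigl(\Maj(u),\Maj(v)\bigr),\qquad u,v\in\{0,1\}^m,
\]
with margin $4\Delta$. On each of its finitely many inputs, the success
probability of $K$ is a polynomial in the two noise rates. Hence there is a
nearby point $(\eps',\tau')\in(1/6,5/6)\times(0,1)$ at which $K$ still computes
$g$ with margin $3\Delta$.

Let $\mathcal{R}$ be the set of functions of $x_1,\dots,x_n$ that are computed
with margin $\Delta$ in $\conv\cC_{\eps',\tau'}$. It contains each $x_i$. Given
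$f_1,f_2\in\mathcal{R}$, let $u$ be the outputs of $m$ independent copies of the
mixture for $f_1$, and $v$ those of $m$ independent copies of the mixture for
$f_2$. Feed $(u,v)$ to a fresh copy of $K$. For any input $x$, the result equals
$\NAND(f_1(x),f_2(x))$ with probability at least
\begin{align*}
&\mathbb{P}[K(u,v)=g(u,v)]-\mathbb{P}[\Maj(u)\ne f_1(x)]
 -\mathbb{P}[\Maj(v)\ne f_2(x)]\\
&\qquad\ge\ \bigl(\tfrac12+3\Delta\bigr)-\Delta-\Delta\ =\ \tfrac12+\Delta .
\end{align*}
So $\mathcal{R}$ is closed under NAND, and therefore contains every Boolean
function of $n$ variables. Since $\eps'$, $\tau'$ and $\Delta$ do not depend on
$n$, this contradicts Conjecture~\ref{conj}.
\end{proof}

\begin{remark}[Other gate sets]
The conjecture enters only in the last sentence, and the identity of the gates
plays no role before it. Thus, for any finite gate set, the noise vectors at
which mixtures of circuits compute reliably form a relatively open set. The same
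proof applies when one noise rate varies and any other gates are held fixed,
which is \cite[Theorem 2.9]{SWH}.
\end{remark}

\section{Proofs of Theorems~\ref{thm:formula} and~\ref{thm:boundary}: Bounds for
formulas}\label{sec:formulas}

The preceding argument needs fan-out, because $K$ may read an input several
times. Formulas call for a direct analysis.

\subsection{The Effect of One Gate}

For a formula or mixture $F$, set $h_F(x)=\E(-1)^{F(x)}$. On a fixed input, the
two subformulas under a gate are independent, so
\begin{equation}\label{eq:gates}
h_{F\oplus_\tau G}=(1-2\tau)\,h_Fh_G,\qquad
h_{F\land_\eps G}=\tfrac32(1-2\eps)\cdot\frac{1+h_F+h_G-h_Fh_G}{3}.
\end{equation}

We compare two inputs $x,y$ through the pair $(h_F(x),h_F(y))$. Multiply pairs
coordinatewise, identify a scalar $\alpha$ with $(\alpha,\alpha)$, and put
$Z=(1,-1)$, so that $Z^2=1$. For $t\in[0,1]$ define the rhombus
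\[
D_t=\conv\{\pm1,\pm tZ\}
=\{\alpha+\beta Z:\ |\alpha|\le1,\ |\beta|\le t(1-|\alpha|)\}.
\]
These sets increase with $t$, from the scalars $D_0=[-1,1]$ to the whole square
$D_1=[-1,1]^2$. Let $\phi(t)=2t/(2+t^2)$, and note that $2t/3\le\phi(t)\le t$.

\begin{lem}\label{lem:gate}
If $A,B\in D_t$ and $\rho\in[-1,1]$, then
\[
\rho A\in D_{|\rho|t},\qquad AB\in D_t,\qquad
\tfrac13(1+A+B-AB)\in D_{\phi(t)}.
\]
\end{lem}

\begin{proof}
Each expression is affine in $A$ and in $B$ separately, and each target is
convex. So we may assume $A,B\in\{\pm1,\pm tZ\}$. The first claim is then
immediate, and the second holds because $AB\in\{\pm1,\pm tZ,\pm t^2\}$.

The third expression is symmetric in $A$ and $B$. It equals $\frac23$ if $A=1$,
and $\frac23B\in D_{2t/3}$ if $A=-1$. If $A=-B=\pm tZ$, it is the scalar
$(1+t^2)/3$. If $A=B=\pm tZ$, it is $\frac{1-t^2}3\pm\frac{2t}3Z$, for which
$|\beta|/(1-|\alpha|)=\phi(t)$.
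\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

Let $f$ be computed with margin $\Delta$, and let $I$ be the set of variables on
which it depends. For each $i\in I$, fix inputs $x^i,y^i$ that differ only in
coordinate $i$ and have $f(x^i)=0$ and $f(y^i)=1$. The \emph{weight} $w_i(F)$ is
the least $t$ with $(h_F(x^i),h_F(y^i))\in D_t$.

We claim that $\sum_{i\in I}w_i(F)^p\le1$ for every formula $F$. At a leaf, at
most one weight is nonzero. If $F$ joins $G$ and $H$ by either gate, then
\eqref{eq:gates} and Lemma~\ref{lem:gate} give
$w_i(F)\le\theta\max\{w_i(G),w_i(H)\}$. By induction,
\[
\sum_i w_i(F)^p\le\theta^p\sum_i\bigl(w_i(G)^p+w_i(H)^p\bigr)\le2\theta^p\le1 .
\]
Since $|\beta|\le t$ on $D_t$, it follows that
\[
\sum_{i\in I}\left|\frac{h_F(x^i)-h_F(y^i)}2\right|^p\le1 .
\]
The left side is convex in $h_F$, so the inequality also holds for mixtures. For
a mixture that computes $f$ with margin $\Delta$, each term is at least
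$(2\Delta)^p$. Hence $|I|\le(2\Delta)^{-p}$. \qed

\subsection{Proof of Theorem~\ref{thm:boundary}}

Now let $(\eps,\tau)\in[1/6,5/6]\times[0,1]$. The factors $1-2\tau$ and
$\frac32(1-2\eps)$ in~\eqref{eq:gates} still lie in $[-1,1]$. Put $t_0=1$ and
$t_{j+1}=\phi(t_j)$. These numbers are positive and decrease to $0$, the only
fixed point of $\phi$. A \emph{parity} is a function
$\chi(x)=(-1)^{\sum_{i\in T}x_i}$, where $T$ may be empty.

\begin{lem}\label{lem:parities}
For each $j$ there is a number $k_j$, independent of the number of variables,
with the following property. Every $F\in\cF_{\eps,\tau}$ has a list of at most
$k_j$ parities such that $(h_F(x),h_F(y))\in D_{t_j}$ whenever $x$ and $y$ agree
on all parities in the list.
\end{lem}

\begin{proof}
Take $k_0=0$. To pass from $j$ to $j+1$, choose an integer $R$ with
$(2/3)^R\le t_{j+1}/2$. Expanding the XOR gates at the top of $F$ gives
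\[
h_F=\rho\,\chi\,h_{G_1}\cdots h_{G_r},
\]
where $r\ge0$, $\rho\in[-1,1]$, $\chi$ is a parity, and each $G_i$ has an AND
gate at its root. In particular $|h_{G_i}|\le|1-2\eps|\le2/3$.

If $r\ge R$, then $|h_F|\le t_{j+1}/2$. Every pair of values then has
$|\alpha|\le1/2$ and $|\beta|\le t_{j+1}/2$, so the empty list works.

If $r<R$, take $\chi$ together with the level-$j$ lists of the two children of
each $G_i$. Suppose $x$ and $y$ agree on this list. By Lemma~\ref{lem:gate}, the
pair of each $G_i$ lies in $D_{t_{j+1}}$. The pair of $\rho\chi$ is a scalar in
$D_0$. By the same lemma, their product lies in $D_{t_{j+1}}$. So
$k_{j+1}=1+2Rk_j$ suffices.
\end{proof}

For even $n$, let $f(x)=x_1x_2\oplus\dots\oplus x_{n-1}x_n$ and $s=(-1)^f$. With
$x$ uniform, $|\E[s\chi]|=2^{-n/2}$ for every parity $\chi$, because the
expectation splits into $n/2$ factors equal to $\pm\frac12$.

Fix $j$ and a formula $F$. The list from Lemma~\ref{lem:parities} divides the
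cube into at most $2^{k_j}$ cells. On each cell $h_F$ varies by at most $2t_j$,
so it is within $t_j$ of a constant in $[-1,1]$. The indicator
$\prod_\ell(1\pm\chi_\ell)/2$ of a cell is an average of signed parities, so its
correlation with $s$ is at most $2^{-n/2}$ in absolute value. Therefore
\[
\E[s\,h_F]\le t_j+2^{k_j-n/2}.
\]
This bound passes to mixtures by linearity. Reliable computation with margin
$\Delta$ would thus give $2\Delta\le t_j+2^{k_j-n/2}$ for all $j$ and all even
$n$. Letting $n\to\infty$ and then $j\to\infty$ rules out every $\Delta>0$. \qed

\section{Proof of Theorem~\ref{thm:game}: Games whose quantum value marks the
collapse}\label{sec:game}

Throughout, $S\supseteq C$ is a set of nonsignalling boxes closed under wirings.

\subsection{The Amplification Game}

Let $n=2k+1\ge3$. For uniform $z\in\{\pm1\}^n$, put $\sigma(z)=\sum_iz_i$ and
$\mu_n=\E|\sigma|$. We have $\mu_n>1$ because $|\sigma|\ge1$ and the inequality
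is sometimes strict. Also $\mu_n\to\infty$ by the central limit theorem.

In the game $\Amp_k$ of~\cite{SWH}, the referee draws $z$ with probability
$2^{-n}|\sigma(z)|/\mu_n$ and sends $x$ and $xz$ for a uniform $x$. The players
answer with signs $a,b$ and win if $ab=\sgn\sigma(z)$. A box $c$ therefore wins
with probability
\begin{equation}\label{eq:value}
\frac12+\frac{L(c)}{2\mu_n},\qquad\text{where }
L(c)=\E[h_c(z)\sigma(z)]\text{ for uniform }z .
\end{equation}

\begin{lem}\label{lem:quantum}
The maximum of $L$ is $1$, both over $C$ and over $Q$.
\end{lem}

\begin{proof}
Answering $a=x_1$ and $b=y_1$ gives $L=1$. A quantum box with state $\psi$ and
observables $A_x,B_y$ has $\E[ab\mid x,y]=\langle u_x,v_y\rangle$, where
$u_x=(A_x\otimes I)\psi$ and $v_y=(I\otimes B_y)\psi$ have norm at most $1$. By
the Cauchy--Schwarz and Bessel inequalities, with $x,y$ uniform and independent,
\[
L=\sum_i\bigl\langle\E[x_iu_x],\,\E[y_iv_y]\bigr\rangle
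\le\bigl(\E\|u_x\|^2\bigr)^{1/2}\bigl(\E\|v_y\|^2\bigr)^{1/2}\le1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:collapse}
$S$ has trivial probabilistic communication complexity if and only if $L(c)>1$
for some odd $n\ge3$ and some $c\in S$.
\end{lem}

\begin{proof}
If \eqref{eq:trivial} holds, apply it to $f=\sgn\sigma$. This gives
$L(c)\ge\delta\mu_n$, which exceeds $1$ for large $n$.

Conversely, let $L(c)>1$. Have the first player multiply her whole input and her
output by one fair random sign. This replaces $h_c$ by its odd part and preserves
$L$. On independent inputs of mean $s$, the gate $\cT(c)$ now has mean output
\[
P(s)=\E\Bigl[h_c(z)\prod_i(1+sz_i)\Bigr],
\]
an odd polynomial with $P'(0)=L(c)>1$. Fix $\gamma>1$ and $\delta\in(0,1)$ such
that $P(s)\ge\gamma s$ on $[0,\delta]$.

Given $f:\{\pm1\}^N\to\{\pm1\}$, consider this classical box on inputs $x,y$. The
players share a uniform $r\in\{\pm1\}^N$, and the second outputs $f(ry)$. The
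first outputs $1$ if $x=r$, and a fair sign otherwise. This box has $h=2^{-N}f$.

If some box in $S$ has $h=sf$, then feeding $n$ independent copies of its gate to
$\cT(c)$ yields a box in $S$ with $h=P(sf)=P(s)f$. Start from $s=2^{-N}$ and
repeat while $s\le\delta$. Each step multiplies $s$ by at least $\gamma$, so the
process ends with $s>\delta$. This proves~\eqref{eq:trivial}.
\end{proof}

\subsection{Separating the Classical and Quantum Values}

We use one published fact: the magic square game $M$ is a two-player game with
$\omega_C(M)=8/9$ and $\omega_Q(M)=1$~\cite{Mer,Per,BBT}.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
In $G_k$, the referee chooses between $\Amp_k$ and $M$ by a fair coin and tells
both players the choice. A box for $G_k$ restricts to a box for each game, and
boxes for the two games can be wired into one for $G_k$. Hence
\[
\omega_S(G_k)=\tfrac12\,\omega_S(\Amp_k)+\tfrac12\,\omega_S(M).
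\]
By \eqref{eq:value} and Lemma~\ref{lem:quantum},
$\omega_Q(G_k)=\frac34+\frac1{4\mu_n}<1$ and
$\omega_C(G_k)=\omega_Q(G_k)-\frac1{18}$. If $S\supseteq Q$, then
$\omega_S(M)=1$. So $\omega_S(G_k)>\omega_Q(G_k)$ exactly when some $c\in S$ on
inputs of length $2k+1$ has $L(c)>1$. Now apply Lemma~\ref{lem:collapse}.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

One circuit for the NAND of two majorities certifies reliable computation, and
that is all the main theorem of~\cite{SWH} requires. Two questions remain.

\begin{enumerate}
\item \textbf{The circuit conjecture.} Conjecture~\ref{conj} is, as far as we
know, still open. The identities~\eqref{eq:gates} fail for correlated wires, so
an approach along the lines of Section~\ref{sec:formulas} would need an invariant
of joint distributions.

\item \textbf{The exact threshold for formulas.} We do not claim that $1/6$ is
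optimal in Theorem~\ref{thm:boundary}. The construction of~\cite{BBLMTU} reuses
noisy intermediate values, so it gives no matching result for formulas on
$\{\land_\eps,\oplus_0\}$. How much noise can those formulas tolerate?
\end{enumerate}

\end{document}
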